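\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{Pseudorandom Rumor Spreading on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The push protocol spreads a rumor by letting all informed vertices call random neighbors. Explicit variants that need very little randomness are known, but their guarantees are tied to particular graph classes or to expansion parameters.

We remove this restriction. We give one explicit push protocol that uses $\log^2 n\,(\log\log n)^{O(1)}$ random bits in total. On \emph{every} graph, and for all orders of the adjacency lists, it informs each vertex as early as the fully random protocol, up to a factor $1+o(1)$ in time and a polynomially small error in probability. Hence on every graph the time it needs to inform all vertices with probability $1-1/n$ is at most $2+o(1)$ times that of the fully random protocol. With a larger polylogarithmic number of bits, the factor $1+o(1)$ holds for the broadcast time as well.
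\end{abstract}

\section{Introduction}

In the \emph{fully random} push protocol, one vertex of an $n$-vertex graph starts with a rumor, and in every round all vertices that have it send it to independent, uniformly chosen neighbors. The vertices need to know nothing about the network, and yet the rumor profits from whatever structure the network has. A run of $t$ rounds, however, may consume $\Theta(nt\log n)$ random bits. We ask how few bits suffice if the protocol is to keep its speed on all networks.

\subsection{Rumor Spreading with Little Randomness}

The fully random protocol is well understood. It takes $(1+o(1))(\log_2 n+\ln n)$ rounds on complete graphs~\cite{Pi87} and $O(\phi^{-1}\log n)$ rounds on regular graphs of conductance $\phi$~\cite{G11}. On every connected graph, $12n\log n$ rounds suffice with probability $1-1/n$~\cite{FPRU90}.

Doerr, Friedrich and Sauerwald~\cite{DFS} introduced the quasirandom protocol, in which a vertex makes a single random choice and then runs through its adjacency list. They proved logarithmic bounds for complete graphs, hypercubes, random graphs and strong expanders, and proposed to study how much randomness is really needed. They also noted a limitation: on two cliques joined through one vertex, their protocol can take linear time although the fully random one takes logarithmic time. Further trade-offs between time and randomness were found in~\cite{DF,GW11}.

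Giakkoupis, Sauerwald, Sun and Woelfel~\cite{GSSW12} let the source draw a short seed that travels with the rumor. This brings the total number of bits down to a polylogarithm on complete graphs, expanders and random graphs. The strongest results known to us are those of Guo and Sun~\cite{GS15}, listed in Table~\ref{tab}. They need only $\tilde O(\log n)$ bits on almost regular expanders, and they show that $\Omega(\log n)$ bits are necessary on dense ones. Here $\tilde O$ hides powers of $\log\log n$.

These protocols match particular \emph{upper bounds} for the fully random protocol, which can be far from its true speed. A complete binary tree, for example, has logarithmic broadcast time, while its conductance and spectral gap are $O(1/n)$. Guo and Sun point out that the probabilistic method matches the true speed on any graph with $O(\log n)$ bits, and that the difficulty is to do so explicitly. We know of no earlier explicit protocol with a polylogarithmic seed that is proved to come within a constant factor on all graphs.

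\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\bf Graphs & \bf Broadcast time & \bf Random bits & \\
\hline\hline
spectral gap $\alpha$ & $O\big(\frac{\rho^2}{\alpha}\max\{1,\frac{1}{\alpha\Delta^{0.499}}\}\log n\big)$ & $O(\log\frac{\rho}{\alpha}\log n)+\tilde O(\log n)$ & \cite{GS15}\\
conductance $\phi$ & $O(\frac{\rho}{\phi}\log n)$ & $O(\frac{\rho}{\phi}\log n\,\log(\Delta\log n))$ & \cite{GS15}\\
$\alpha,\rho\to1$ & $(1+o(1))(\log_2 n+\ln n)$ & $O(\log n\,\log(\Delta\log n))$ & \cite{GS15}\\
\hline
all graphs & $(2+o(1))\times$ fully random & $\tilde O(\log^2 n)$ & Cor.~\ref{cor:main}\\
all graphs & $(1+o(1))\times$ fully random & $(\log n)^{O(1)}$ & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Explicit push protocols and their high-probability bounds. The maximum degree is $\Delta$, and $\rho$ is the ratio of maximum to minimum degree.}
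\label{tab}
\end{table}

\subsection{Our Results}

We construct such a protocol. Let $T_w$ and $\tilde T_w$ be the times at which a vertex $w$ is informed by the fully random protocol and by ours. With $\log^2 n\cdot(\ee^{-1}\log\log n)^{O(1)}$ random bits in total, we obtain
\[
\Pr[\tilde T_w\le(1+\ee)t]\ \ge\ \Pr[T_w\le t]-n^{-\gamma}
\]
for every graph, every source, every $w$ and every $t$, where $\gamma$ is any constant (Theorem~\ref{thm:main}). The protocol is not told $t$ or any parameter of the graph except $n$. So every bound for the fully random protocol that holds with probability $1-1/n$ also holds, up to a factor $2+o(1)$, with $\tilde O(\log^2 n)$ bits, however it was proved. For instance, we reach the bound $O(\phi^{-1}\log n)$ on regular graphs with a seed whose length does not depend on $\phi$.

Spending a fresh seed in each round gives an easy solution with $\tilde O(\log n)$ bits per round (Lemma~\ref{lem:parts}). The work lies in making the total independent of $t$, which can exceed $n$. Generators for small space do not apply directly, since the state of the process has $n$ bits.

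We distinguish calls by how long after becoming informed the caller makes them. A fast path contains few \emph{long} calls, so for these a few seeds suffice. For the \emph{short} calls we use a rerouting argument. A stretch of a path that uses a little more than $\log n$ random calls can be exchanged for an equally fast stretch in which almost all of these calls are pseudorandom. The remaining ones are so few that we can afford to slow them down and repeat. After $O(\log\log n)$ repetitions a crude oversampling argument removes what is left.

\subsection{Related Work on Pseudorandomness}

Several ingredients come from earlier work. Seeds for single rounds appear in~\cite{GSSW12}, and generators for combinatorial rectangles were applied to rumor spreading in~\cite{GS15}. Coloring variables and fooling each color separately is an idea of Luby and Veli\v{c}kovi\'c~\cite{LV96}. Our decoupling step is a variant of McDiarmid's comparison argument for percolation~\cite{McD81}. Covering most of a structure by one sample and passing the rest to the next is the strategy of~\cite{ALWZ21,FKNP21}. Lemma~\ref{lem:over} applies Razborov's approximation method~\cite{Ra85} with Rossman's robust sunflowers~\cite{Ro14}. Sunflowers under limited independence are studied in~\cite{CFMSY26}.

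\subsection{Organization}

Section~\ref{sec:model} fixes the model and the parameters. Section~\ref{sec:general} presents the protocol and proves the main theorem from a statement about short calls, which is the subject of Section~\ref{sec:short}. Section~\ref{sec:conclusion} lists open problems. The tools we quote are stated in the appendix.

\section{Precise Model and Preliminaries}\label{sec:model}

Let $G$ be a connected graph on $V=[n]=\{1,\dots,n\}$, with $n$ sufficiently large. A vertex knows $n$, its own label and the round number. It has a list of its neighbors, ordered by an adversary before any random bit is drawn. The source draws a seed, which is sent along with the rumor. Nothing else is communicated, and every informed vertex makes one call per round. A protocol is \emph{explicit} if its calls can be computed from the seed in time polynomial in $n$. Logarithms without a base are natural.

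\paragraph{Parameters.}
Fix a constant $\gamma\ge1$ and let $1/\log n\le\ee\le1$. Put $L=\lceil c\log n\rceil$, where $c$ is a sufficiently large constant depending on $\gamma$. A probability is \emph{negligible} if it is at most $n^{O(1)}e^{-L}$ with an absolute constant in the exponent. Let $q=\lceil20\log_2\log n\rceil$, let $K$ be the least power of two with $K\ge120q^2/\ee$, and set
\[
M=K(K+1),\quad r=128KML,\quad H=8KMr,\quad t_0=K^2MH,\quad \eta=24q^2/K.
\]
Then $H=O(K^6L)$, $t_0=O(K^{10}L)$ and $K=o(\log^2n)$. We shall use
\begin{equation}\label{eq:par}
r^2=16HL,\qquad 2^q\ge12KMH,\qquad \eta\le\ee/5 .
\end{equation}

\paragraph{Tables.}
Let $S$ be the least power of two with $S\ge e^L$. A \emph{symbol} is an element of $\Sigma=[K]\times[S]$. At a vertex $v$, the symbol $(z_1,z_2)$ names the neighbor in position $z_2$ modulo $\deg(v)$. The coordinate $z_1$ matters only in the analysis. A uniform symbol names a neighbor whose distribution is within total variation distance $n/S$ of uniform. We only consider $O(n^2)$ rounds, so at negligible cost we let the fully random protocol use uniform symbols.

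A \emph{table} is an array of symbols with one row for each vertex. It is \emph{uniform} if its entries are independent and uniform. A \emph{literal} is a pair consisting of a cell and a symbol, and we identify a table with its set of literals. A \emph{term} is a set of literals in distinct cells.

\paragraph{Networks.}
A \emph{network} $D$ is a collection of arcs on $V$ with positive integer lengths, and $d_D$ is its shortest-path distance. A literal in row $v$ gives an arc from $v$ to the neighbor it names. If a table has \emph{price} $\lambda$, then its $j$-th column and all arcs from that column have length $\lambda j$. The price is $1$ unless we say otherwise.

A \emph{goal} is a family $\cU$ of at most $n$ subsets of $V$. It is \emph{reached} once each member contains an informed vertex, and it is \emph{simple} if it has just one member. For $A\subseteq V$ put
\[
d_D(A,\cU)=\max_{U\in\cU}\ \min_{u\in A,\,v\in U}d_D(u,v).
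\]
Suppose that $A$ is informed initially and that each vertex, once informed, calls the neighbors in its row of a table $X$ one after another. Then $\cU$ is reached at time $d_X(A,\cU)$. For uniform $X$ this is the fully random protocol.

\paragraph{Generators.}
A \emph{rectangle} is an event that restricts each cell to some set of symbols. By Lemma~\ref{lem:rect}, $O(L\log L)$ bits suffice to fill $n^{O(1)}$ cells so that the probability of every rectangle is within $e^{-L}$ of its probability under a uniform table. We call this a \emph{rectangle generator}. By Lemma~\ref{lem:ac}, $L^{O(1)}$ bits achieve the same for all depth-three circuits of size $e^{O(L)}$ in the bits of the symbols. We call this a \emph{circuit generator}.

\begin{lem}\label{lem:parts}
Partition the $n^{O(1)}$ cells of a table into $B$ parts, and let $\cF$ be a family of terms with at most one literal in each part. If the parts are filled by independent rectangle generators instead of uniformly, then the probability that the table contains a member of $\cF$ changes by at most $Be^{-L}$. With circuit generators, the same holds for the probability of containing a member of each of $n$ such families.
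\end{lem}
\begin{proof}
Change one part at a time and condition on all others. Either these already contain a member of $\cF$, or there is a set of literals in the current part such that the table contains a member exactly if it contains one of those literals. The complement of this event is a rectangle. For $n$ families we get an AND of at most $n$ ORs of literals. A literal is a conjunction of conditions on single bits, so this is a depth-three circuit of size $e^{O(L)}$.
\end{proof}

\section{Pseudorandom Rumor Spreading on General Graphs}\label{sec:general}

In this section we prove the main result. Write $R=\max_wT_w$ and $\tilde R=\max_w\tilde T_w$ for the two broadcast times from the same source.

\begin{thm}\label{thm:main}
Let $\gamma\ge1$ be a constant and $1/\log n\le\ee\le1$.
\begin{enumerate}
\item[(i)] There is an explicit push protocol using $\log^2n\cdot(\ee^{-1}\log\log n)^{O(1)}$ random bits in total such that for every connected $n$-vertex graph, all lists, every source, every vertex $w$ and every $t$,
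\[\Pr[\tilde T_w\le(1+\ee)t]\ge\Pr[T_w\le t]-n^{-\gamma}.\]
\item[(ii)] There is an explicit push protocol using $(\log n)^{O(1)}$ random bits in total such that, in the same generality,
\[\Pr[\tilde R\le(1+\ee)t]\ge\Pr[R\le t]-n^{-\gamma}.\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
There is an explicit push protocol using $\tilde O(\log^2n)$ random bits such that, on every connected graph, $\Pr[R>t]\le1/n$ implies $\Pr[\tilde R>(2+o(1))t]\le1/n$.
\end{cor}
\begin{proof}
Restarting the fully random protocol from the source after $t$ rounds shows that $\Pr[T_w>2t]\le n^{-2}$. Apply part (i) with $\gamma=3$ and $\ee=1/\log\log n$. A union bound gives failure probability at most $(n-1)(n^{-2}+n^{-3})<1/n$.
\end{proof}

The core of the proof is the next theorem, which says that the first calls of all vertices can be taken from a short seed. We write $QX$ for the table $Q$ followed by the columns of $X$.

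\begin{thm}\label{thm:short}
Let $t=2^it_0\le2n^2$ with $i\ge0$, and let $\tau=t/(KMH)$. There is an explicit random table $Q$ with a fixed number $m\ge\tau$ of columns, generated from $O(K^{10}L^2\log L)$ bits without reference to $G$, such that the following holds. If $X$ is an independent uniform table with infinitely many columns, then for every $A\subseteq V$, every goal $\cU$ and every $x\le t$,
\[
\Pr[d_{QX}(A,\cU)\le x+\eta t/2]\ \ge\ \Pr[d_X(A,\cU)\le x]
\]
up to a negligible error.
\end{thm}

We assume this theorem for now and prove it in Section~\ref{sec:short}.

\subsection{The Protocol}

The protocol runs in \emph{stages}: an opening, followed by epochs $i=0,1,\dots$ for as long as $t_i:=2^it_0\le2n^2$. Below, ``generator'' means a rectangle generator for part (i) and a circuit generator for part (ii).

\begin{description}
\item[Opening.] This lasts $t_0$ rounds. Each round has its own generator, which supplies one symbol per vertex. Every informed vertex calls the neighbor named by its symbol.
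\item[Epoch $i$.] This lasts $(1+\eta)t_i$ rounds, divided into $(1+\eta)t_0$ \emph{blocks} of $b=2^i$ rounds. It uses the table $Q$ of Theorem~\ref{thm:short} for $t=t_i$. It also uses a table $Z$ with one column per round, in which each block is filled by its own generator. A vertex $v$ becomes active at the start of the epoch or when it is informed, whichever is later. It first makes the $m$ calls in its row of $Q$. In every later round $y$ of the epoch it makes the call $Z_{v,y}$.
\end{description}

The source draws one seed for the opening and $q$ seeds for the epochs. Epoch $i$ uses seed number $i\bmod q$. Within a stage, $Q$ and the generators use disjoint parts of the seed. For part (i) the total is
\[
O(qK^{10}L^2\log L)=\log^2n\cdot(\ee^{-1}\log\log n)^{O(1)}
\]
bits, and for part (ii) it is $(\log n)^{O(1)}$.

A vertex that becomes active earlier makes its calls from $Q$ earlier and loses none of its calls from $Z$. So for a fixed seed, enlarging the informed set at the start of a stage never delays any vertex.

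\subsection{Analysis of One Stage}

\begin{lem}\label{lem:epoch}
Start epoch $i$ with a fixed informed set $A$ and a fresh seed. Let $x\le t_i$, and let $\cU$ be a goal, assumed simple in part (i). Up to a negligible error, $\cU$ is reached within $x+\eta t_i$ rounds with probability at least $\Pr[d_X(A,\cU)\le x]$, where $X$ is uniform. For $x\le t_0$, the opening achieves this within $x$ rounds.
\end{lem}
\begin{proof}
In the opening, a sequence of calls that carries the rumor uses at most one call per round, so Lemma~\ref{lem:parts} applies directly.

For an epoch we use delaying, as in~\cite{DFS}. A \emph{chain} is a sequence of pairs (vertex, time) that starts in $A\times\{0\}$ and moves from $(v,y)$ to $(v',y')$ in one of two ways:
\begin{itemize}
\item $Q_{v,j}$ names $v'$, and $y'=y+j$;
\item row $v$ of $Z$ names $v'$ in a block that begins at or after time $y+m$, and $y'$ is the end of that block.
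\end{itemize}
By induction along the chain, if $(v,y)$ lies on a chain and $y$ is within the epoch, then $v$ is informed by time $y$. A chain uses at most one literal from each block. Conditioning on $Q$ and applying Lemma~\ref{lem:parts}, we may therefore take $Z$ uniform when we bound the probability that chains reach $\cU$ by time $x+\eta t_i$. For convenience, extend $Z$ by infinitely many uniform blocks.

Let $y(v)$ be the earliest time at which a chain visits $v$, and expose $Z$ in order of time. Consider the entries of row $v$ from the first block beginning at or after $y(v)+m$ onward. None of them has been exposed when $y(v)$ becomes known. We may thus draw them in advance, as row $v$ of a uniform table $X$ independent of $Q$.

If $X_{v,j}$ names $v'$, then $y(v')\le y(v)+m+j+2b$. The corresponding arc of $QX$ has length $m+j>\tau=Kb$. Arcs of $Q$ suffer no delay. Hence chains reach $\cU$ by time $(1+2/K)\,d_{QX}(A,\cU)$. Since $(1+2/K)(x+\eta t_i/2)\le x+\eta t_i$, Theorem~\ref{thm:short} completes the proof.
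\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeating the bound $12n\log n$ of~\cite{FPRU90} shows that $\Pr[R>n^2]$ is negligible. So let $t\le n^2$ be a positive integer.

Give the opening the \emph{nominal} time interval $(0,t_0]$, and epoch $i$ the interval $(t_i,2t_i]$. If $t\le2^qt_0$, put $t_*=0$. Otherwise let $t_*$ be the least $t_i$ with $(2^q-1)t_i\ge t$. In both cases $t_*\le2t/(2^q-1)\le\eta t$. The interval $(t_*,t_*+t]$ meets at most $q$ consecutive epochs and possibly the opening. These stages have independent seeds. Number them $1,\dots,k$, and let $x_1,\dots,x_k$ be the lengths of the intersections, so that $\sum_j x_j=t$.

By monotonicity we may assume that only the source is informed when stage $1$ begins. Let $\mathcal P_j$ be the process that runs stages $1,\dots,j$, each for the number of rounds that Lemma~\ref{lem:epoch} allows for $x_1,\dots,x_j$, and then runs the fully random protocol for $x_{j+1}+\dots+x_k$ rounds. Every stage but the last is run to its end. Thus $\mathcal P_0$ is the fully random protocol and $\mathcal P_k$ is ours.

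To compare $\mathcal P_{j-1}$ with $\mathcal P_j$, condition on the set $A$ informed after stage $j-1$. Condition also on the calls in the final $x_{j+1}+\dots+x_k$ rounds, drawn in advance for all vertices. Let $U_w$ be the set of vertices from which these final calls carry the rumor to $w$. Then $w$ ends up informed exactly if $U_w$ contains an informed vertex when the final rounds begin. Apply Lemma~\ref{lem:epoch} to the goal $\{U_w\}$ in part (i), and to $\{U_w:w\in V\}$ in part (ii). It shows that the success probability drops only negligibly from $\mathcal P_{j-1}$ to $\mathcal P_j$. For $c$ large enough, all errors together are below $n^{-\gamma}$.

The epochs begun before nominal time $t_*+t$ have total nominal length at most $2(t_*+t)$. So $\mathcal P_k$ ends by real time $(1+2\eta)(t_*+t)\le(1+5\eta)t\le(1+\ee)t$.
\end{proof}

\section{Derandomizing the Short Calls}\label{sec:short}

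In this section we prove Theorem~\ref{thm:short}. A column is \emph{short} if its length is at most $\tau$, and \emph{long} otherwise. A symbol $(z_1,z_2)$ is \emph{blank} if $z_1=1$. In all auxiliary networks of this section we ignore the arcs given by blank symbols. This costs little time and makes a decoupling step possible.

\subsection{Rerouting Analysis}

We first state three lemmas and derive the theorem from them. Their proofs are in Section~\ref{sec:proofs}.

Let $B$ be the least power of two with $B\ge8H^2/r$, so $B=O(K^9L)$. A \emph{colored table} is generated by choosing an $H$-wise independent coloring $h\colon V\to[B]$ and filling the rows of each color by an independent rectangle generator. This takes $O(K^9L^2\log L)$ bits.

The first lemma lets a colored table take over almost all the work of a uniform one. Its error is negligible even when the event in its hypothesis is neither likely nor unlikely. This will allow a union bound over all pairs of vertices.

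\begin{lem}\label{lem:window}
Let $P,P_1,\dots,P_K$ be uniform tables and $C$ a colored table, all independent and of the same shape, with $n^{O(1)}$ cells. Let $\cF$ be a family of terms, each consisting of $H$ non-blank literals in distinct rows. Except with negligible probability, the following holds. If $P$ contains a member of $\cF$, then some $F\in\cF$ satisfies
\[
F\subseteq C\cup P\cup P_1\cup\dots\cup P_K\qquad\text{and}\qquad|F\setminus C|\le2r .
\]
\end{lem}

We apply this to columns of similar length. Let $P$ be a uniform table of price $\lambda$ whose columns are all short. Its \emph{class} $j\ge0$ consists of the columns with index in $[2^j,2^{j+1})$. Their lengths lie in $[\ell_j,2\ell_j)$, where $\ell_j=\lambda2^j$.

Form $P^+$ by inserting $K$ fresh uniform columns, called \emph{companions}, after each column of $P$, and give $P^+$ the price $K\lambda$. In $P^+$, a column and its companions have at most $M$ times the length that the column had in $P$. To \emph{replace} a class using a colored table $C$, we remove its columns from the network and add
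\begin{itemize}
\item the corresponding columns of $C$, at the old lengths, and
\item the removed columns and their companions, at their lengths in $P^+$.
\end{itemize}
A separate seed for each class would cost a factor $\log n$. The second lemma shows that classes of very different lengths can share a seed.

\begin{lem}\label{lem:step}
Let $D$ be a fixed network with arc lengths at most $2t$, and fix a residue modulo $q$. Let $D_{\rm old}$ consist of $D$ and the classes of $P$ with this residue. Obtain $D_{\rm new}$ by replacing all these classes using one independent colored table. Except with negligible probability, all $u,v\in V$ satisfy
\[
d_{D_{\rm new}}(u,v)\le(1+1/K)\,d_{D_{\rm old}}(u,v)+3MH\tau .
\]
\end{lem}

Once the price is high, columns are so sparse in time that we can afford many copies of each. The third lemma exploits this. A monotone circuit has AND and OR gates of fan-in two, and its inputs are constants or tests for the presence of a literal.

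\begin{lem}\label{lem:over}
Let $P$ be a uniform table with $n^{O(1)}$ cells, and let $N=e^{O(L)}$. From $O(L^2)$ bits one can explicitly generate $J=O(L^3)$ tables of the same shape whose union $W$ satisfies
\[
\Pr[f(W)=1]\ge\Pr[f(P)=1]-3e^{-L}
\]
for every monotone circuit $f$ of size at most $N$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
\emph{Inserting blanks.} Build a uniform table $P^0$ with $2t$ columns as follows. Draw all first coordinates. Copy the second coordinates of each row of $X$, in order, into the non-blank cells of that row, and fill the remaining ones independently.

A simple path of length at most $t$ in $X$ uses distinct rows. Its length therefore grows by a number that is stochastically at most the number of blanks before the $t$-th non-blank in a sequence of uniform symbols. By the Chernoff bound, $2t$ symbols contain at least $3t/K$ blanks with probability at most $e^{-t/(6K)}\le e^{-L}$. Apply this to one shortest path for each member of $\cU$. Except with negligible probability, $d_X(A,\cU)\le x$ implies $d_{P^0}(A,\cU)\le x+3t/K$.

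\emph{Raising the price.} We make passes $p=0,\dots,q-1$. At the start of pass $p$, the network contains a uniform table $P^p$ of price $K^p$ that is independent of the rest of the network. Its long columns stay unchanged from now on. Let $P$ be its short part. For each residue modulo $q$ in turn, replace the classes of $P$ with that residue, using a fresh colored table. At the end of the pass, $P$ has become a pseudorandom table of price $K^p$ together with the uniform table $P^{p+1}:=P^+$. All new lengths are at most $M\tau\le t$.

In each of these $q^2$ steps, the classes being replaced, their companions and the colored table are independent of the rest of the network. So Lemma~\ref{lem:step} applies after conditioning on that rest. Recall that $MH\tau=t/K$. Except with negligible probability, $d_X(A,\cU)\le x$ now implies that the distance from $A$ to $\cU$ in the current network is at most
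\[
x'=(1+1/K)^{q^2}\,(x+4q^2t/K).
\]

\emph{Removing the last short columns.} Condition on the whole network except the short part of $P^q$. The event that the distance from $A$ to $\cU$ is at most $x'$ is computed by a monotone circuit of size $e^{O(L)}$ in the literals of that part. Indeed, for $v\notin A$ and an integer $y\le x'$, the vertex $v$ is within distance $y$ of $A$ exactly if some arc $(u,v)$ of some length $\ell\le y$ is present and $u$ is within distance $y-\ell$. Substitute the $J$ tables of Lemma~\ref{lem:over}, each of price $K^q$, for the short part of $P^q$. The probability of the event drops only negligibly.

\emph{Merging.} All short columns are now generated from $q^2$ colored tables and the seed of Lemma~\ref{lem:over}. As $q^2\le K$, this takes $O(K^{10}L^2\log L)$ bits. The long columns are uniform, independent of each other and independent of these bits. For every $y$, the number of columns of length at most $y$ is at most
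\[
\sum_{p<q}\frac{y}{K^p}+\frac{Jy}{K^q}\le(1+2/K)\,y .
\]
Sort all columns by length into one table of price $1$. A column of length $y$ gets a position of at most $(1+2/K)y$. Let $Q$ consist of the short columns, which come first. There are at least $\tau$ of them, and their construction does not involve $G$. Appending further uniform columns and restoring the arcs of blank symbols cannot increase distances, and it yields a table distributed as $QX$. Finally,
\[
(1+2/K)\,x'\le(1+4q^2/K)(x+4q^2t/K)\le x+12q^2t/K=x+\eta t/2.\qedhere
\]
\end{proof}

\subsection{Proofs of the Lemmas Used in the Rerouting Analysis}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $Y$ be another independent uniform table, and let $h$ be the coloring of $C$. For sets of literals $W_1,W_2$, let $\cE(W_1,W_2)$ be the event that either $P$ contains no member of $\cF$, or some $F\in\cF$ has a partition $F=F_1\cup F_2$ such that
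\begin{itemize}
\item $F_1\subseteq W_1$, and the rows of $F_1$ have distinct colors;
\item $F_2\subseteq P\cup W_2$ and $|F_2|\le2r$.
\end{itemize}
With $P'=P_1\cup\dots\cup P_K$, it suffices to show that $\cE(C,P')$ fails with negligible probability. We proceed in three steps.

\emph{Step 1: $\cE(Y,Y)$ fails with probability at most $9e^{-L}$.} Condition on the unordered pair of entries of $P$ and $Y$ in each cell, and assume that $P\cup Y$ contains a member of $\cF$. What remains random is a vector $z$ of independent fair bits, which says in each cell which entry belongs to $P$. So $P=P(z)$ and $Y=P(\mathbf 1-z)$. Put
\[
g(z)=\min\{|F\setminus P(z)|:F\in\cF,\ F\subseteq P\cup Y\}.
\]
Each expression in the minimum is affine in $z$, with at most $H$ nonzero coefficients, all equal to $\pm1$. Thus $g$ extends to a concave, $\sqrt H$-Lipschitz function. Apply Lemma~\ref{lem:tal} to $z$ and to $\mathbf 1-z$, with deviation $r/2$. By \eqref{eq:par}, we get $|g(z)-g(\mathbf 1-z)|\le r$ except with probability $8e^{-r^2/(16H)}=8e^{-L}$. Outside this exception, if $P$ contains a member, then $g(z)=0$, and so some $F\in\cF$ has $F\subseteq P\cup Y$ and $|F\setminus Y|\le r$.

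Choose such an $F$ without looking at $h$, and order its rows. The probability that at least $r$ of them repeat the color of an earlier one is at most
\[
\binom Hr\Big(\frac HB\Big)^r\le\Big(\frac{eH^2}{rB}\Big)^r\le e^{-r}\le e^{-L}.
\]
Let $F_2$ consist of the literals in these rows and those outside $Y$.

\emph{Step 2: $\Pr[\cE(Y,P')]\ge\Pr[\cE(Y,Y)]$.} Change the second argument from $Y$ to $P'$ one cell at a time. Condition on everything except the entries of $Y,P_1,\dots,P_K$ in the current cell. A member of $\cF$ has at most one literal there. So either the event holds regardless, or there are sets $\Sigma_1,\Sigma_2$ of non-blank symbols such that it holds exactly if, in this cell, the first argument has a symbol from $\Sigma_1$ or the second has one from $\Sigma_2$.

Let $a_1=|\Sigma_1|/|\Sigma|$ and $a_2=|\Sigma_2\setminus\Sigma_1|/|\Sigma|$. Before the change the failure probability is $1-a_1-a_2$. Because of the blanks this is at least $1/K$, and so $(1-a_1-a_2)(1+Ka_2)\ge1-a_1$. After the change the failure probability is at most
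\[
(1-a_1)(1-a_2)^K\le\frac{1-a_1}{1+Ka_2}\le1-a_1-a_2 .
\]

\emph{Step 3: $\Pr[\cE(C,P')]\ge\Pr[\cE(Y,P')]-Be^{-L}$.} Condition on $h$, $P$ and $P'$. Unless the event is certain, it says that the first argument contains one of the admissible terms $F_1$. Each of these has at most one literal per color, so Lemma~\ref{lem:parts} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $j$ range over the nonempty classes with the given residue. Let $D_j$ consist of $D$ and those classes up to $j$, and let $D_j'$ be the result of replacing them. For negative indices, both networks are $D$.

For vertices $u,v$ and an integer $y\le2nt$, let $\cF_{j,u,v,y}$ be the family of all terms of exactly $H$ non-blank literals in the cells of class $j$ whose arcs can be completed, by arcs of $D_{j-q}$, to a simple path from $u$ to $v$ of length at most $y$. Here the literals have their old lengths, and they need not belong to $P$. They lie in distinct rows because the path is simple. The family depends only on $D_{j-q}$, which is independent of class $j$, its companions and the colored table $C$. By a union bound we may assume that the conclusion of Lemma~\ref{lem:window} holds for all $j,u,v,y$. No independence between different $j$ is needed for this.

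We prove by induction on $j$ that all $u,v$ satisfy
\begin{equation}\label{eq:ind}
d_{D_j'}(u,v)\le(1+1/K)\,d_{D_j}(u,v)+3MH\ell_j .
\end{equation}
This implies the lemma, since $\ell_j\le\tau$. For negative indices it is trivial. By \eqref{eq:par}, the additive term for $j-q$ is
\[
\theta=3MH\ell_j2^{-q}\le\ell_j/(4K).
\]
Cut a shortest path in $D_j$ into \emph{windows} with exactly $H$ arcs of class $j$, and one remainder with fewer.

Consider a window of length $y$. Lemma~\ref{lem:window} gives a path with the same ends and of length at most $y$, measured in old lengths. It has $H$ arcs of class $j$, of total length $y_1\ge H\ell_j$, and $H+1$ possibly empty stretches in $D_{j-q}$, of total length at most $y-y_1$. All but $2r$ of the $H$ arcs come from $C$ and keep their lengths in $D_j'$. The others are present in $D_j'$ with length at most $2M\ell_j$ each. Applying the induction hypothesis to the stretches, we obtain a walk in $D_j'$ of length at most
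\[
y_1+4rM\ell_j+(1+1/K)(y-y_1)+(H+1)\theta .
\]
Both $4rM\ell_j$ and $(H+1)\theta$ are at most $H\ell_j/(2K)\le y_1/(2K)$. So the walk has length at most $(1+1/K)y$.

In the remainder we keep the arcs of class $j$, at their new lengths, and apply the induction hypothesis to its at most $H$ stretches. Beyond the factor $1+1/K$, this adds at most $2MH\ell_j+H\theta\le3MH\ell_j$. Concatenating all these walks proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:over}]
Enlarge $N$ so that it also bounds the number of literals. Let $k=\lceil\log_2(Ne^L)\rceil=O(L)$ and $\pi=1/|\Sigma|$. A \emph{trial} $W_0$ is the union of $10k$ tables whose entries, taken together, are uniform and $4k$-wise independent. One trial takes $O(L^2)$ bits. Let $W$ be the union of $O(L^2)$ trials whose seeds are produced by Lemma~\ref{lem:walk}. We take enough of them that any event of probability at least $1/2$ occurs in some trial, except with probability $e^{-L}(N+1)^{-k-1}$. In total there are $O(L^3)$ tables and $O(L^2)$ bits.

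\emph{A second moment bound.} Let $\kappa>0$, and let $T$ be a random term of size at most $2k$ with
\begin{equation}\label{eq:spread}
\Pr[F\subseteq T]\le\kappa\,(2\pi)^{|F|}\quad\text{for every nonempty set $F$ of literals.}
\end{equation}
We claim that $W_0$ contains a term in the support of $T$ with probability at least $1/(1+\kappa/2)$.

For a literal $a$, let $\xi_a$ be the number of tables of the trial that contain $a$, divided by $10k\pi$. Then $\E\xi_a=1$ and $\E\xi_a^2\le1+1/(10k\pi)$. Different literals $a,a'$ in one cell satisfy $\E[\xi_a\xi_{a'}]\le1$. Put $\Xi=\E_T\prod_{a\in T}\xi_a$, and let $T'$ be an independent copy of $T$. By $4k$-wise independence, $\E\Xi=1$ and
\begin{align*}
\E\Xi^2&\le\E_{T,T'}\Big(1+\frac1{10k\pi}\Big)^{|T\cap T'|}
=\E_T\sum_{F\subseteq T}\frac{\Pr[F\subseteq T']}{(10k\pi)^{|F|}}\\
&\le1+\kappa\Big(\Big(1+\frac1{5k}\Big)^{2k}-1\Big)\le1+\frac\kappa2 .
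\end{align*}
The claim follows from $\Pr[\Xi>0]\ge(\E\Xi)^2/\E\Xi^2$.

\emph{Narrowing a formula.} A \emph{formula of width} $k$ is an OR of ANDs of at most $k$ literals. For a formula $g$ of width $2k$, let $g^*$ be the formula of width $k$ that has an AND for every set $F$ of at most $k$ literals with $\Pr[g(F\cup W_0)=1]\ge1/2$. We claim that the event $\mathcal B=\{g(P)=1,\ g^*(P)=0\}$ has probability at most $2^{-k}$.

Suppose not. On $\mathcal B$, choose a term $T\subseteq P$ that is an AND of $g$. Let $F$ maximize
\[
\Pr[\mathcal B\text{ and }F\subseteq T]\,/\,(2\pi)^{|F|}.
\]
This ratio exceeds $2^{-k}$ for the empty set and is always at most $2^{-|F|}$, so $|F|<k$. By maximality, the law of $T\setminus F$ conditioned on $\mathcal B$ and $F\subseteq T$ satisfies \eqref{eq:spread} with $\kappa=1$. Hence $\Pr[g(F\cup W_0)=1]\ge2/3$, and $F$ is an AND of $g^*$. But $F\subseteq P$ for some outcome in $\mathcal B$, a contradiction.

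\emph{Approximating the circuit.} Assign to each gate $g$ of $f$ a formula $\hat g$ of width $k$. Inputs are kept as they are. If $g=g_1\circ g_2$ with $\circ\in\{\wedge,\vee\}$, put $\hat g=(\hat g_1\circ\hat g_2)^*$. A union bound over the gates gives
\[
\mu:=\Pr[\hat f(P)=1]\ge\Pr[f(P)=1]-e^{-L}.
\]
These formulas have at most $(N+1)^{k+1}$ ANDs altogether, and they do not depend on $W$. So except with probability $e^{-L}$, we have $(\hat g_1\circ\hat g_2)(F\cup W)=1$ for every gate $g=g_1\circ g_2$ and every AND $F$ of $\hat g$. In that case, induction over the gates gives $\hat g(W)\le g(W)$, and in particular $\hat f(W)\le f(W)$.

It remains to show $\Pr[\hat f(W)=1]\ge\mu-e^{-L}$, where we may assume $\mu>0$. Condition on $\hat f(P)=1$ and choose an AND $T\subseteq P$ of $\hat f$. Its law satisfies \eqref{eq:spread} with $\kappa=1/\mu$, so $\Pr[\hat f(W_0)=1]\ge\mu/(\mu+1/2)$. If $\mu\le1/2$, this is at least $\mu$. Otherwise it is at least $1/2$, and some trial satisfies $\hat f$ except with probability $e^{-L}$.
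\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

A seed of $\tilde O(\log^2n)$ bits, expanded in one fixed and explicit way, carries a rumor to each vertex of any network essentially as fast as independent random calls do. No expansion, regularity or symmetry is involved.

We have not determined the optimal explicit seed length. The lower bound is $\Omega(\log n)$, and on almost regular expanders the protocol of Guo and Sun~\cite{GS15} still uses fewer bits than ours. Closing this gap for all graphs is the main open problem. Our lower-order factors are also large, so the protocol is not meant for practical use. Finally, the proof relies on viewing push as a shortest-path problem with fixed lengths, and it does not cover the synchronous pull and push-pull protocols.

\appendix
\section{Tail Bounds and Generators Used in the Analysis}

We use the Chernoff bound in the form $\Pr[Y\ge\frac32\E Y]\le e^{-\E Y/12}$ for a binomial variable $Y$. We also use that the values of a random polynomial of degree less than $k$ over a binary field give $N$ uniform, $k$-wise independent strings of $a$ bits from $O(k(a+\log N))$ random bits.

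\begin{lem}[Talagrand~\cite{Ta95}]\label{lem:tal}
Let $g\colon[0,1]^N\to\mathbb R$ be convex or concave, and $\sigma$-Lipschitz in the Euclidean norm. Let $z$ be uniform in $\{0,1\}^N$ and let $\mu$ be a median of $g(z)$. Then $\Pr[|g(z)-\mu|\ge a]\le4e^{-a^2/(4\sigma^2)}$ for all $a>0$.
\end{lem}

\begin{lem}[Gopalan and Yehudayoff~\cite{GY}, building on~\cite{GMRTV}]\label{lem:rect}
For all $N$, every finite alphabet $\Sigma$ and $0<\delta<1/2$, there is an explicit generator with output $Z\in\Sigma^N$ and seed length $O\big((\log\log N+\log(|\Sigma|/\delta))\log\log(|\Sigma|/\delta)\big)$ such that, for all $\Sigma_1,\dots,\Sigma_N\subseteq\Sigma$,
\[
\Big|\Pr[Z_i\in\Sigma_i\text{ for all }i]-\prod_i|\Sigma_i|/|\Sigma|\Big|\le\delta .
\]
\end{lem}

\begin{lem}[Braverman~\cite{Br10}]\label{lem:ac}
For every fixed depth there is $k=(\log(N/\delta))^{O(1)}$ such that the following holds. Any circuit of that depth and size $N$, with NOT gates and AND and OR gates of unbounded fan-in, accepts $k$-wise independent fair bits and fully independent fair bits with probabilities that differ by at most $\delta$.
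\end{lem}

\begin{lem}[Expander walks~\cite{AKS87,HLW06}]\label{lem:walk}
From $a+O(N)$ random bits one can explicitly generate $N$ strings, each uniform in $\{0,1\}^a$, such that any fixed set of density at least $1/2$ contains one of them with probability $1-2^{-\Omega(N)}$.
\end{lem}

\end{document}
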